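\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nnu}{{\boldsymbol{\nu}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm{b}}}
\newcommand{\lipa}{\mathrm{lip}_{\mathrm{a}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\essVar}{\mathrm{ess\,Var}}
\newcommand{\pr}{\mathrm{Pr}^{I}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}}

\numberwithin{equation}{section}
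\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
  {.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[BV-Wasserstein curves via arc-length parametrization]{A short proof of the characterization of BV-Wasserstein curves via arc-length parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abedi, Li and Schultz (arXiv:2608.28586) characterized the curves of bounded variation (BV) in the extended $1$-Wasserstein space by means of path measures, of measure-valued derivations on geodesic spaces, and of flux measures on $\R^n$. We give a short proof of their full theorem from textbook results. The path measure is obtained by gluing optimal couplings at rational times. Each path is then written as a $1$-Lipschitz curve composed with its variation function. In this parametrization jumps need no separate calculus, one formula defines both the derivation and the flux, and the continuity equation reduces to the fundamental theorem of calculus.
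\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Lagrangian and Eulerian descriptions of Wasserstein curves: existing results}
A curve of probability measures can be described by the random trajectory of a particle (the Lagrangian description) or by a continuity equation (the Eulerian description). For $p$-absolutely continuous curves in the $p$-Wasserstein space over $\R^n$, $p>1$, both descriptions are due to Ambrosio--Gigli--Savar\'e \cite[Chapter 8]{AGS}. Lisini \cite{Lis} carried the first over to metric spaces. Stepanov--Trevisan \cite{ST} did so for the second, replacing vector fields by derivations \cite{Wea,DiM}.

For $p=1$, particles may have to jump even when the curve of measures is Lipschitz, and the natural class is that of BV-curves. For measures with finite first moment, Abedi--Li--Schultz \cite{ALS24} found a Lagrangian description by c\`adl\`ag paths, and Almi--Rossi--Savar\'e \cite{ARS} found an Eulerian one on $\R^n$, with a possibly singular flux. In \cite{ALS26}, Abedi--Li--Schultz removed the moment assumption and extended the Eulerian description to geodesic spaces. The purpose of this note is to give a simpler proof of their main theorem.

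\subsubsection*{Characterization of BV-Wasserstein curves: main result}
Throughout, $(X,d)$ is a complete separable metric space, $I\coloneqq(0,T)$ with $T<\infty$, and $\pr\colon I\times X\to I$ is the projection. Further notation is fixed in Section~\ref{sec:prelim}. We recall the two forms of the continuity equation (CE), for a measure $\mu\in\M^+(I\times X)$.

\begin{definition}[CE with a flux, \cite{ARS}]
Let $X=\R^n$ and $\nnu\in\M(I\times\R^n;\R^n)$. The pair $(\mu,\nnu)$ solves the continuity equation if
\begin{equation}\label{eq:CEnu}\tag{$\mathrm{CE}_\nu$}
\int\partial_t\varphi\dd\mu+\int\nabla\varphi\cdot\mathrm{d}\nnu=0\qquad\text{for all }\varphi\in C^1_c(I\times\R^n).
\end{equation}
\end{definition}

\begin{definition}[CE with a measure-valued derivation, \cite{ALS26}]
A \emph{finite-mass derivation} is a linear map $\cD\colon\Lipb(X)\to\M(I\times X;\R)$ such that, for some $\lambda\in\M^+(I\times X)$,
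\begin{equation}\label{eq:derivation}
\cD(fg)=f\,\cD g+g\,\cD f\quad\text{and}\quad|\cD f|\le\lipa(f)\,\lambda\qquad\text{for all }f,g\in\Lipb(X).
\end{equation}
The least such $\lambda$ is the \emph{mass measure} $|\cD|$ (see Lemma~\ref{lem:mass}). The pair $(\mu,\cD)$ solves the continuity equation if
\begin{equation}\label{eq:CED}\tag{$\mathrm{CE}_{\cD}$}
\int\xi'(t)f(x)\dd\mu(t,x)+\int\xi(t)\dd\cD f(t,x)=0\qquad\text{for all }\xi\in C^1_c(I),\ f\in\Lipb(X).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{ALS26}}]\label{thm:main}
Given a Borel family $(\mu_t)_{t\in I}\subset\Prob(X)$, put $\mu\coloneqq\mu_t(\mathrm{d}x)\dd t$ and consider the conditions:
\begin{enumerate}[leftmargin=3.5em,itemsep=0.25em]
\item[\textup{(A)}] $(\mu_t)\in BV\big(I;(\Prob(X),W_1)\big)$;
\item[\textup{(B)}] some $\pi\in\Prob(D(I;X))$, concentrated on BV-curves, satisfies $\int|\D\gamma|(I)\dd\pi(\gamma)<\infty$ and $(e_t)_\#\pi=\mu_t$ for a.e.\ $t\in I$;
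\item[\textup{(C$_{\cD}$)}] $(\mu,\cD)$ solves \eqref{eq:CED} for some finite-mass derivation $\cD$;
\item[\textup{(C$_\nu$)}] $(\mu,\nnu)$ solves \eqref{eq:CEnu} for some $\nnu\in\M(I\times\R^n;\R^n)$.
\end{enumerate}
Then \textup{(A)} and \textup{(B)} are equivalent. They are equivalent to \textup{(C$_{\cD}$)} when $X$ is geodesic, and to \textup{(C$_\nu$)} when $X$ is $\R^n$ with any norm. If they hold, then in the respective settings
\begin{equation}\label{eq:min}
|\D\mu|=\min_{\pi}\int|\D\gamma|\dd\pi(\gamma)=\min_{\cD}\,\pr_\#|\cD|=\min_{\nnu}\,\pr_\#|\nnu|.
\end{equation}
Here $\pi$, $\cD$ and $\nnu$ range over the objects in \textup{(B)}, \textup{(C$_{\cD}$)} and \textup{(C$_\nu$)}, and each minimum is a least element for the order of measures.
\end{theorem}

\subsubsection*{The proof and its relation to earlier work}
No result of \cite{ALS24,ARS,ALS26} is used, but several ideas come from those papers. We go through the implications in turn.
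\begin{itemize}[leftmargin=1.5em,itemsep=0.3em]
\item[\textbf{-}] (B)$\Rightarrow$(C$_{\cD}$), (C$_\nu$) (Section~\ref{sec:euler}). This is the main simplification. As in \cite{ALS26}, we fill the jumps of each path with geodesics and superpose. There, the derivative of the path is split into a continuous part and a jump part, BV chain rules are applied, fluxes and derivations are built separately, and an appendix proves that the pieces are measurable. We write instead $\gamma=\sigma_\gamma\circ v_\gamma$, where $v_\gamma(t)=|\D\gamma|((0,t])$ and $\sigma_\gamma$ is $1$-Lipschitz, and select the whole curve $\sigma_\gamma$ measurably. With $\tau_\gamma$ the generalized inverse of $v_\gamma$, we set
\begin{equation}\label{eq:formula}
\int g\dd\cD f\coloneqq\int\!\int_0^{|\D\gamma|(I)}g\big(\tau_\gamma(s),\sigma_\gamma(s)\big)\,(f\circ\sigma_\gamma)'(s)\dd s\dd\pi(\gamma)
\end{equation}
for bounded Borel $g$. The flux is given by the same formula with $\sigma_\gamma'$ in place of $(f\circ\sigma_\gamma)'$. Only Lipschitz functions of one variable are differentiated.

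The factorization of a single curve is classical \cite[2.5.16]{Fed}, \cite{Chi}, and $(\tau_\gamma,\sigma_\gamma)$ is a graph completion in the spirit of \cite{BR}. Formulas like \eqref{eq:formula} appear in \cite{ARS}, where the direction is the opposite one: a given minimal solution of \eqref{eq:CEnu} is decomposed into Lipschitz space-time curves.

\item[\textbf{-}] (A)$\Rightarrow$(B) (Section~\ref{sec:lift}). In \cite{ALS26}, the superposition theorem of \cite{ALS24} is applied to each truncated distance $d\wedge k$. A limit is then taken in a countable power of $X$, and paths are recovered as right limits. We keep these last two steps and apply them directly to glued optimal couplings, as Ambrosio--Erbar--Savar\'e do for $p=2$ \cite[Proposition 5.5]{AES}. Both the truncation and the theorem of \cite{ALS24} become unnecessary.

\item[\textbf{-}] (B), (C$_{\cD}$), (C$_\nu$)$\Rightarrow$(A) (Propositions~\ref{prop:CEtoBV} and~\ref{prop:lifttoBV}). These are the coupling and duality estimates of \cite{ALS24,ALS26}. We arrange the duality argument so that it treats fluxes and derivations at once, and thus avoid the correspondence between the two that is developed in \cite{ALS26}.
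\end{itemize}

\subsubsection*{An example}
Formula \eqref{eq:formula} is easily evaluated for the teleportation curve of \cite[Example 1.1]{ALS24}.

\begin{example}
Let $X$ be geodesic, $T=1$, and $\mu_t=(1-t)\delta_y+t\delta_z$ with $\ell\coloneqq d(y,z)>0$. Take for $\pi$ the law of the path that jumps from $y$ to $z$ at a uniformly distributed time $a$. Then $v_\gamma=\ell\,\mathbf{1}_{[a,1)}$ and $\tau_\gamma\equiv a$, and on $[0,\ell]$ we may let $\sigma_\gamma$ be one fixed unit-speed geodesic $\sigma$ from $y$ to $z$. Hence
\[
\int g\dd\cD f=\int_0^1\!\int_0^\ell g(a,\sigma(s))\,(f\circ\sigma)'(s)\dd s\dd a .
\]
On $\R^n$ this is the derivation of \cite[Example 1.6]{ALS26}.
\end{example}

\subsubsection*{Organization of the paper}
\textbf{Section~\ref{sec:prelim}} lists the standard results we use and proves one lemma on variation. \textbf{Section~\ref{sec:CE}} shows that solutions of either continuity equation are BV. \textbf{Section~\ref{sec:char}} contains the two constructions and concludes the proof.

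\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard results}
The symbols $\Prob(Z)$, $\M^+(Z)$ and $\M(Z;\R^n)$ stand for the probability, the finite nonnegative and the finite $\R^n$-valued Borel measures on $Z$. The variation $|\nnu|$ is computed with the given norm $|\cdot|$ of $\R^n$, whose dual is $|\cdot|_*$. A family $(\mu_t)$ is Borel if $t\mapsto\mu_t(B)$ is Borel for each Borel set $B$. We write $\Lipb(X)$ for the bounded Lipschitz functions, $\Lip(f)$ for the Lipschitz constant, and $\lipa(f)(x)\coloneqq\lim_{\varepsilon\downarrow0}\Lip(f|_{B(x,\varepsilon)})$. Finally, $D(I;X)$ is the Skorokhod space of c\`adl\`ag curves (right-continuous with left limits), $e_t(\gamma)\coloneqq\gamma_t$, and $Q\coloneqq I\cap\Q$.

Besides basic real analysis, we use the following facts.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em,itemsep=0.25em]
\item\label{S:narrow} For a complete separable metric space $Z$, the narrow topology on $\Prob(Z)$ is separable and is completely metrized by the bounded Lipschitz distance. Tight sequences have convergent subsequences. See \cite[Sections 11.3 and 11.5]{Dud} and \cite[Sections 5 and 6]{Bil}.
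\item\label{S:KR} For $\alpha,\beta\in\Prob(X)$, the infimum $W_1(\alpha,\beta)\in[0,\infty]$ of $\int d(x,y)\dd\theta$ over couplings $\theta$ of $\alpha$ and $\beta$ is attained. It equals the supremum of $\int f\dd(\alpha-\beta)$ over $f\in\Lipb(X)$ with $\Lip(f)\le1$. See \cite[Theorems 1.3 and 1.14]{Vil}.
\item\label{S:glue} If $\theta_i$ is a coupling of $\alpha_{i-1},\alpha_i\in\Prob(X)$ for $i=1,\dots,N$, there is a probability measure on $X^{N+1}$ under which each $(x_{i-1},x_i)$ has law $\theta_i$. See \cite[Lemmas 5.3.2 and 5.3.4]{AGS}.
\item\label{S:Sk} The maps $e_t$ generate the Borel $\sigma$-algebra of $D(I;X)$. See \cite[Chapter 3, Proposition 7.1]{EK}. (BV-curves have limits at $0$ and $T$, so for them it is immaterial that $I$ is open.)
\item\label{S:select} Let $(\Omega,\mathcal F,P)$ be a complete probability space and $\Gamma$ a Polish space. If $G\in\mathcal F\otimes\mathcal B(\Gamma)$ projects onto $\Omega$, then $G$ contains the graph of a measurable map $\Omega\to\Gamma$. This is the von Neumann--Aumann selection theorem \cite[Theorem III.22]{CV}.
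\end{enumerate}

By \ref{S:narrow} and \ref{S:KR}, $W_1$-convergence implies narrow convergence, and the extended metric space $(\Prob(X),W_1)$ is complete. Indeed, a $W_1$-Cauchy sequence $(\alpha_k)$ is Cauchy for the bounded Lipschitz distance, so it has a narrow limit $\alpha$, and \ref{S:KR} gives $W_1(\alpha_k,\alpha)\le\liminf_lW_1(\alpha_k,\alpha_l)\to0$.

\subsection{BV-curves in extended metric spaces}
Let $(Y,d)$ be a complete extended metric space; we need $Y=X$ and $Y=(\Prob(X),W_1)$. Below, $J$ denotes an arbitrary open subinterval of $I$. The variation $\Var(u;S)$ of a map $u$ on a set $S\subset I$ is the supremum of $\sum_id(u_{t_{i-1}},u_{t_i})$ over $t_0<\dots<t_N$ in $S$, and
\[
\essVar(u;J)\coloneqq\inf\{\Var(\tilde u;J):\tilde u=u\text{ a.e.\ on }J\}.
\]
The space $BV(I;Y)$ consists of the Borel curves with $\essVar(u;I)<\infty$, identified when they agree a.e. We write $\BV(I;Y)$ for the c\`adl\`ag ones. The variation measure $|\D u|\in\M^+(I)$ is defined by $|\D u|(J)=\essVar(u;J)$ for all $J$. The following facts are classical for metric spaces; compare \cite[Section 2]{ALS24}.

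\begin{lemma}\label{lem:BV}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em,itemsep=0.25em]
\item\label{BV1} If $u\colon I\to Y$ is c\`adl\`ag and $S$ is a dense subset of $J$, then $\essVar(u;J)=\Var(u;J)=\Var(u;S)$. For $u\in\BV(I;Y)$, the measure $|\D u|$ exists and
\begin{equation}\label{eq:control}
d(u_r,u_t)\le|\D u|((r,t])\qquad\text{for all }r<t.
\end{equation}
\item\label{BV2} Let $S\subset I$ be dense and let $u\colon S\to Y$ satisfy $\Var(u;S)<\infty$. Then $u^+_t\coloneqq\lim_{S\ni q\downarrow t}u_q$ defines a curve in $\BV(I;Y)$ with $|\D u^+|(J)\le\Var(u;S\cap J)$, and $u^+=u$ at all but countably many points of $S$.
\item\label{BV3} Let $m\in\M^+(I)$, and suppose that $d(u_r,u_t)\le m([r,t])$ for all $r<t$ in a set $S\subset I$ of full Lebesgue measure. Then $u\in BV(I;Y)$ and $|\D u|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{BV1} Moving the points of a partition slightly to the right into $S$ shows that $\Var(u;J)=\Var(u;S)$. If $\tilde u=u$ a.e.\ on $J$, the choice $S=J\cap\{\tilde u=u\}$ gives $\Var(u;J)\le\Var(\tilde u;J)$, which proves the other equality. For $u\in\BV(I;Y)$, let $V(t)\coloneqq\Var(u;(0,t])$. The Stieltjes measure of $V$ gives $(a,b)$ the mass $V(b-)-V(a+)=\Var(u;(a,b))$, so it is $|\D u|$. Letting $h\downarrow0$ in $d(u_{r+h},u_{t+h})\le V(t+h)-V(r+h)$ yields \eqref{eq:control}.

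\ref{BV2} The function $V(t)\coloneqq\Var(u;S\cap(0,t])$ is bounded and nondecreasing, and $d(u_r,u_t)\le V(t)-V(r)$ for $r<t$ in $S$. Since $Y$ is complete, $u^+$ exists. It equals $u$ at the points of $S$ where $V$ is continuous, and it is c\`adl\`ag because $d(u_r^+,u_t^+)\le V(t+)-V(r+)$. Moving partition points to the right again gives $\Var(u^+;J)\le\Var(u;S\cap J)$.

\ref{BV3} Remove the atoms of $m$ from $S$. Then $\Var(u;S\cap J)\le m(J)$, so by \ref{BV2} we have $u=u^+$ a.e.\ and $|\D u^+|(J)\le m(J)$. This inequality passes to open sets by additivity, and to Borel sets by outer regularity.
\end{proof}

By \ref{BV2} with $S=I$, every BV-curve has a c\`adl\`ag representative. By \ref{BV1} with $S=J\cap\Q$, the function $\gamma\mapsto\Var(\gamma;J)$ is Borel on $D(I;X)$. Hence $\BV(I;X)$ is a Borel set, and by the $\pi$--$\lambda$ theorem $\gamma\mapsto|\D\gamma|(B)$ is Borel on it for every Borel $B\subset I$. In particular, $\int|\D\gamma|\dd\pi$ is a well-defined measure.

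\section{Derivations and the continuity equation}\label{sec:CE}

We first check that the mass measure is well defined.

\begin{lemma}\label{lem:mass}
For a finite-mass derivation $\cD$, there is a least measure $\lambda$ satisfying \eqref{eq:derivation}.
\end{lemma}

\begin{proof}
Call $\lambda$ admissible if it satisfies \eqref{eq:derivation}. Write countably many admissible measures as $\lambda_k=h_k\rho$ with a common finite measure $\rho$. Comparing densities shows that $\bigwedge_k\lambda_k=(\inf_kh_k)\rho$ is admissible. So some admissible $\lambda_*$ has least total mass, and then $\lambda_*\wedge\lambda=\lambda_*$ for every admissible $\lambda$.
\end{proof}

\begin{proposition}[From CE to BV]\label{prop:CEtoBV}
Under \textup{(C$_{\cD}$)} put $m\coloneqq\pr_\#|\cD|$, and under \textup{(C$_\nu$)} put $m\coloneqq\pr_\#|\nnu|$. In either case \textup{(A)} holds and $|\D\mu|\le m$.
\end{proposition}

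\begin{proof}
Let $\cA$ be the set of $1$-Lipschitz functions in $\Lipb(X)$ in the first case, and in $C^1_c(\R^n)$ in the second.

\step{1}{Countably many test functions} In both cases,
\begin{equation}\label{eq:norming}
W_1(\alpha,\beta)=\sup_{f\in\cA}\int f\dd(\alpha-\beta)\qquad\text{for all }\alpha,\beta\in\Prob(X).
\end{equation}
In the first case this is \ref{S:KR}. In the second, approximate a bounded $1$-Lipschitz $f$ by $(f\wedge g_k)\vee(-g_k)$, where $g_k(x)\coloneqq(k-|x|)\vee0$, then mollify and use dominated convergence.

For each $c\in\Q$, the sets $\{(\alpha,\beta):\int f\dd(\alpha-\beta)>c\}$, $f\in\cA$, are open in the separable metrizable space $\Prob(X)^2$. By Lindel\"of's theorem, countably many of them have the same union. So \eqref{eq:norming} remains true with a countable subset $\cA_0$ in place of $\cA$.

\step{2}{Variation estimate} Let $f\in\cA_0$ and $F(t)\coloneqq\int f\dd\mu_t$. Test the continuity equation with $\xi(t)f(x)$. Since $\lipa(f)\le1$, respectively $|\nabla f|_*\le1$, we get
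\[
\Big|\int_I\xi'F\dd t\Big|\le\int_I|\xi|\dd m\qquad\text{for all }\xi\in C^1_c(I).
\]
Letting $\xi$ run through mollifications of $\mathbf 1_{[r,t]}$ gives $|F(t)-F(r)|\le m([r,t])$ whenever $r<t$ are Lebesgue points of $F$. The common Lebesgue points for all $f\in\cA_0$ form a set of full measure, on which $W_1(\mu_r,\mu_t)\le m([r,t])$ by Step 1. Apply Lemma~\ref{lem:BV}\,\ref{BV3}.
\end{proof}

\section{Characterization of BV-Wasserstein curves}\label{sec:char}

\subsection{Between BV-Wasserstein curves and path measures: metric setting}\label{sec:lift}

\begin{proposition}[From $\pi$ to BV]\label{prop:lifttoBV}
If $\pi$ is as in \textup{(B)}, then \textup{(A)} holds and $|\D\mu|\le\int|\D\gamma|\dd\pi$.
\end{proposition}

\begin{proof}
For $r<t$ in a set of full measure, $(e_r,e_t)_\#\pi$ is a coupling of $\mu_r$ and $\mu_t$. By \eqref{eq:control}, $W_1(\mu_r,\mu_t)\le\int|\D\gamma|((r,t])\dd\pi$. Apply Lemma~\ref{lem:BV}\,\ref{BV3}.
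\end{proof}

\begin{theorem}[From BV to $\pi$]\label{thm:lift}
For every $(\mu_t)\in\BV\big(I;(\Prob(X),W_1)\big)$ there is $\pi\in\Prob(D(I;X))$, concentrated on $\BV(I;X)$, with $(e_t)_\#\pi=\mu_t$ for all $t\in I$ and $\int|\D\gamma|\dd\pi=|\D\mu|$.
\end{theorem}

\begin{proof}
We work first in the Polish space $X^Q$, whose elements are written $x=(x_q)_{q\in Q}$.

\step{1}{Rational times} Let $F_k\uparrow Q$ be finite sets, and write $F_k=\{q_0<\dots<q_N\}$. Glue optimal couplings of $\mu_{q_{i-1}}$ and $\mu_{q_i}$ by \ref{S:glue}, and take the product with the measures $\mu_q$, $q\in Q\setminus F_k$. This gives $P_k\in\Prob(X^Q)$ under which each $x_q$ has law $\mu_q$, and by \eqref{eq:control}, for $j\le k$,
\begin{equation}\label{eq:glued}
\int\Var(x;F_j)\dd P_k\le\int\Var(x;F_k)\dd P_k=\sum_{i=1}^NW_1(\mu_{q_{i-1}},\mu_{q_i})\le|\D\mu|(I).
\end{equation}
The sequence $(P_k)$ is tight because its marginals are fixed: if $K_q\subset X$ are compact with $\sum_q\mu_q(X\setminus K_q)<\varepsilon$, then $P_k(\prod_qK_q)>1-\varepsilon$ for all $k$. Let $P$ be a narrow limit point. It has the same marginals. As $\Var(\cdot\,;F_j)$ is continuous and nonnegative, we may let $k\to\infty$ in \eqref{eq:glued}, and then $j\to\infty$ by monotone convergence, to get
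\[
\int\Var(x;Q)\dd P\le|\D\mu|(I).
\]

\step{2}{All times} By Lemma~\ref{lem:BV}\,\ref{BV2}, $x^+\in\BV(I;X)$ is defined on the Borel set $\{\Var(x;Q)<\infty\}$, which has full $P$-measure. Each $x_t^+$ is a pointwise limit of coordinates, so $x\mapsto x^+$ is measurable by \ref{S:Sk}. Let $\pi$ be the law of $x^+$. Then $(e_t)_\#\pi$ is the narrow limit of $\mu_q$ as $Q\ni q\downarrow t$, which is $\mu_t$ by right-continuity. Moreover,
\[
\int|\D\gamma|(I)\dd\pi\le\int\Var(x;Q)\dd P\le|\D\mu|(I).
\]
Since $|\D\mu|\le\int|\D\gamma|\dd\pi$ by Proposition~\ref{prop:lifttoBV}, the two finite measures coincide.
\end{proof}

\subsection{From path measures to derivations and fluxes: geodesic setting}\label{sec:euler}
In this subsection $X$ is geodesic, which includes $\R^n$ with any norm. Let $\Gamma$ be the Polish space of $1$-Lipschitz curves $\R\to X$, with locally uniform convergence. For $\gamma\in\BV(I;X)$, put
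\[
v_\gamma(t)\coloneqq|\D\gamma|((0,t]).
\]
This function is nondecreasing and right-continuous, with $v_\gamma(0+)=0$ and $v_\gamma(T-)=|\D\gamma|(I)$. We regard a measure $\pi$ as in (B) as a complete probability measure on $\BV(I;X)$.

\begin{lemma}[Arc-length parametrization]\label{lem:arc}
Given $\pi$ as in \textup{(B)}, there is a $\pi$-measurable map $\gamma\mapsto\sigma_\gamma\in\Gamma$ such that $\gamma=\sigma_\gamma\circ v_\gamma$ on $I$.
\end{lemma}

\begin{proof}
Fix $\gamma$. By \eqref{eq:control}, $v_\gamma(t)\mapsto\gamma_t$ is a well-defined $1$-Lipschitz map on $v_\gamma(I)$. Extend it to the closure by completeness, to each bounded complementary interval by a constant-speed geodesic, and to the two unbounded ones by constants. By the triangle inequality the extension belongs to $\Gamma$. Thus the set
\[
G\coloneqq\big\{(\gamma,\sigma)\in\BV(I;X)\times\Gamma:\ \gamma_q=\sigma(v_\gamma(q))\text{ for all }q\in Q\big\}
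\]
projects onto $\BV(I;X)$. It is product measurable, because $\gamma_q$ and $v_\gamma(q)$ are Borel in $\gamma$ and $(\sigma,s)\mapsto\sigma(s)$ is continuous. Choose $\sigma_\gamma$ by \ref{S:select}. The identity $\gamma=\sigma_\gamma\circ v_\gamma$ extends from $Q$ to $I$ by right-continuity.
\end{proof}

\begin{theorem}[From $\pi$ to $\cD$ and $\nnu$]\label{thm:euler}
If $\pi$ is as in \textup{(B)}, then \textup{(C$_{\cD}$)} holds with $\pr_\#|\cD|\le\int|\D\gamma|\dd\pi$. When $X=\R^n$, also \textup{(C$_\nu$)} holds with $\pr_\#|\nnu|\le\int|\D\gamma|\dd\pi$.
\end{theorem}

\begin{proof}
Let $\sigma_\gamma$ be given by Lemma~\ref{lem:arc}.

\step{1}{Construction} Let $\Lambda$ be the restriction of $\pi\otimes\Leb$ to $Z\coloneqq\{(\gamma,s):0<s<|\D\gamma|(I)\}$. It is finite by (B). For $(\gamma,s)\in Z$, the time $\tau_\gamma(s)\coloneqq\min\{t\in I:v_\gamma(t)\ge s\}$ exists, and
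\begin{equation}\label{eq:inverse}
\tau_\gamma(s)\le t\iff s\le v_\gamma(t)\qquad\text{for all }t\in I.
\end{equation}
Hence $\Phi(\gamma,s)\coloneqq(\tau_\gamma(s),\sigma_\gamma(s))$ is a measurable map $Z\to I\times X$. For $f\in\Lipb(X)$, define
\[
\lambda\coloneqq\Phi_\#\Lambda,\qquad
\cD f\coloneqq\Phi_\#\big((f\circ\sigma_\gamma)'(s)\,\Lambda\big),\qquad
\nnu\coloneqq\Phi_\#\big(\sigma_\gamma'(s)\,\Lambda\big),
\]
the last only when $X=\R^n$. For each $\gamma$, these derivatives exist for a.e.\ $s$. They are limits of bounded, jointly measurable difference quotients, so they belong to $L^\infty(\Lambda)$.

\step{2}{Leibniz rule and mass} Clearly $\cD$ is linear, and the product rule for $(f\circ\sigma_\gamma)(g\circ\sigma_\gamma)$ gives $\cD(fg)=f\,\cD g+g\,\cD f$. Since $\sigma_\gamma$ is $1$-Lipschitz, $|(f\circ\sigma_\gamma)'|\le\lipa(f)\circ\sigma_\gamma$ a.e., and on $\R^n$ also $|\sigma_\gamma'|\le1$. Thus $\cD$ is a finite-mass derivation with $|\cD|\le\lambda$, and $|\nnu|\le\lambda$. By \eqref{eq:inverse}, $\lambda((0,t]\times X)=\int v_\gamma(t)\dd\pi$ for all $t$, that is, $\pr_\#\lambda=\int|\D\gamma|\dd\pi$. This proves both estimates.

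\step{3}{Continuity equation} Let $\bar\mu$ be the law of $\sigma_\gamma(0)$, and let $t$ be such that $(e_t)_\#\pi=\mu_t$. By \eqref{eq:inverse}, the fundamental theorem of calculus and $\sigma_\gamma(v_\gamma(t))=\gamma_t$,
\begin{equation}\label{eq:FTC}
\cD f\big((0,t]\times X\big)=\int\!\int_0^{v_\gamma(t)}(f\circ\sigma_\gamma)'(s)\dd s\dd\pi(\gamma)=\int f\dd\mu_t-\int f\dd\bar\mu
\end{equation}
for every $f\in\Lipb(X)$. Multiply by $\xi'(t)$, where $\xi\in C^1_c(I)$, and integrate over $I$. By Fubini's theorem the left-hand side becomes $-\int\xi\dd\cD f$, and the right-hand side becomes $\int\xi'f\dd\mu$. This is \eqref{eq:CED}.

On $\R^n$ we have $\cD f=\nabla f\cdot\nnu$ for $f\in C^1_c(\R^n)$. Given $\varphi\in C^\infty_c(I\times\R^n)$, use \eqref{eq:FTC} with $f=\partial_t\varphi(t,\cdot)$ and integrate over $t\in I$. The term with $\bar\mu$ integrates to zero, so
\[
\int\partial_t\varphi\dd\mu=\int_{I\times\R^n}\Big(\int_r^T\partial_t\nabla\varphi(t,x)\dd t\Big)\cdot\mathrm{d}\nnu(r,x)=-\int\nabla\varphi\cdot\mathrm{d}\nnu .
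\]
By mollification this extends to all $\varphi\in C^1_c(I\times\R^n)$, which is \eqref{eq:CEnu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:CEtoBV} and~\ref{prop:lifttoBV}, each of (B), (C$_{\cD}$) and (C$_\nu$) implies (A), and every competitor in \eqref{eq:min} dominates $|\D\mu|$. Conversely, assume (A). Theorem~\ref{thm:lift}, applied to the c\`adl\`ag representative of $(\mu_t)$, gives $\pi$ as in (B) with $\int|\D\gamma|\dd\pi=|\D\mu|$. For this $\pi$, Theorem~\ref{thm:euler} gives $\cD$ as in (C$_{\cD}$) with $\pr_\#|\cD|\le|\D\mu|$ when $X$ is geodesic, and $\nnu$ as in (C$_\nu$) with $\pr_\#|\nnu|\le|\D\mu|$ when $X=\R^n$. So each minimum in \eqref{eq:min} is attained and equals $|\D\mu|$.
\end{proof}

\begin{thebibliography}{AGS08}

\bibitem[ALS24]{ALS24} E.~Abedi, Z.~Li and T.~Schultz, \emph{Absolutely continuous and BV-curves in 1-Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No.~16.

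\bibitem[ALS26]{ALS26} E.~Abedi, Z.~Li and T.~Schultz, \emph{Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves}, arXiv:2608.28586 (2026).

\bibitem[ARS25]{ARS} S.~Almi, R.~Rossi and G.~Savar\'e, \emph{The superposition principle for the continuity equation with singular flux}, arXiv:2506.15333 (2025).

\bibitem[AES16]{AES} L.~Ambrosio, M.~Erbar and G.~Savar\'e, \emph{Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces}, Nonlinear Anal. \textbf{137} (2016), 77--134.

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Bil99]{Bil} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[BR88]{BR} A.~Bressan and F.~Rampazzo, \emph{On differential systems with vector-valued impulsive controls}, Boll. Un. Mat. Ital. B (7) \textbf{2} (1988), 641--656.

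\bibitem[CV77]{CV} C.~Castaing and M.~Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem[Chi97]{Chi} V.~V.~Chistyakov, \emph{On mappings of bounded variation}, J. Dynam. Control Systems \textbf{3} (1997), 261--289.

\bibitem[DiM14]{DiM} S.~Di~Marino, \emph{Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}, arXiv:1409.5620 (2014).

\bibitem[Dud02]{Dud} R.~M.~Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem[Fed69]{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Lis07]{Lis} S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{28} (2007), 85--120.

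\bibitem[ST17]{ST} E.~Stepanov and D.~Trevisan, \emph{Three superposition principles: currents, continuity equations and curves of measures}, J. Funct. Anal. \textbf{272} (2017), 1044--1103.

\bibitem[Vil03]{Vil} C.~Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.

\bibitem[Wea00]{Wea} N.~Weaver, \emph{Lipschitz algebras and derivations II. Exterior differentiation}, J. Funct. Anal. \textbf{178} (2000), 64--112.

\end{thebibliography}

\end{document}
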